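\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\epsilon}

\title{The consistency threshold of maximum likelihood estimation\\
in a sparse dynamic stochastic block model}
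\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a stochastic block model with $n$ nodes observed at $T$ time steps. The memberships follow
independent Markov chains that move at rate $\eps$, and the expected degree is of order $d$. We show
that the effective sample size of this model is $nT\eps\min(1,d/\eps)^3$, whatever the number of
classes. For generic parameters, its inverse is the order of the minimax squared error, which is
attained by an explicit polynomial-time estimator. Under mild conditions on the four scales, the
maximum likelihood estimator is consistent if and only if this quantity diverges. This allows
$d/\eps\to0$, a regime in which most nodes receive no edge during their stay in a class. There we
prove local asymptotic normality, with three different rates and an explicit Fisher information, and
we show that the maximum likelihood estimator is efficient. In the same regime the variational
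estimator is inconsistent: its connectivity matrix collapses to rank one.
\end{abstract}

\section{Introduction}

Many networks are recorded as a sequence of graphs on a fixed set of nodes. They are often summarized
by sorting the nodes into a few latent classes that may change over time. Two features are common in
such data, for instance in records of contacts or messages. Each graph is very sparse, often with
fewer edges than nodes, and a node stays in its class for many time steps. This article asks how much
data of this kind is needed to estimate the model.

We work with the dynamic version of the stochastic block model \citep[SBM,][]{HLL} due to
\citet{Yang}, in which memberships are independent Markov chains and edges are independent given the
memberships. \citet{MM} extend it to weighted edges and time-varying connectivity. The maximum
likelihood estimator (MLE) involves a sum over all latent configurations. In practice it is therefore
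replaced by a variational estimator, introduced for the static SBM by \citet{DPR} and for the dynamic
one by \citet{MM}.

In the static SBM, \citet{CDP} prove that both estimators are consistent in dense graphs. \citet{BCCZ}
obtain asymptotic normality when the degree is much larger than $\log n$, and \citet{MT} treat missing
edges. \citet{LWY} analyze the iterates of the variational algorithm for any diverging degree. These
results all rest on the recovery of the memberships. Subgraph counts give another route. They are used
for identifiability by \citet{AMR} and for estimation by \citet{BCL}. With two symmetric classes and
bounded degree, \citet{MNS} estimate the parameters from cycle counts above the detection threshold
and show that estimation is impossible below it.

In the dynamic SBM, most results concern the memberships. \citet{PZ} and \citet{KV} bound the error of
spectral clustering after smoothing in time. \citet{Ghas} predict a detectability threshold, at which
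a node receives a constant number of edges during its stay in a class. The closest work to ours is
\citet{LM}. They take connection and transition probabilities bounded away from zero and
$\log T=o(n)$. They show that the MLE and the variational estimator of the connectivity are
consistent, at a rate close to $n^{-1/4}$. Their result for the transition matrix requires a much
faster rate for the connectivity, which they leave as an assumption. To our knowledge, no necessary
and sufficient condition for consistency is available in the literature.

Here we let all four scales of the model vary. There are $n$ nodes and $T$ time steps, connection
probabilities are of order $\rho$, and a node changes class with a probability of order $\eps$ at each
step. Call a stay of a node in a class a \emph{sojourn}. Up to constants, $N=nT\eps$ is the number of
sojourns and $\Lambda=n\rho/\eps$ is the number of edges per sojourn. We show that estimation is
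governed by
\[
N_3=N\min(1,\Lambda)^3 .
\]
\begin{itemize}
\item No estimator has an error of smaller order than $N_3^{-1/2}$ (Theorem~\ref{th:lower}). For
generic parameters, an estimator built from counts of trees with three edges attains this order
(Theorem~\ref{th:count}).
\item The MLE attains the same order when $\Lambda$ is bounded, and it is consistent exactly when
$N_3\to\infty$ (Theorem~\ref{th:mle} and Corollary~\ref{cor:iff}). For $\eps=1$ and $nT\to\infty$,
the condition reads $\rho\gg n^{-4/3}T^{-1/3}$. The number of nodes may stay fixed, and $T$ may be
arbitrarily large.
\item When $\Lambda\to0$, the model is locally asymptotically normal with the three rates
$(N\Lambda)^{1/2}$, $(N\Lambda^2)^{1/2}$ and $(N\Lambda^3)^{1/2}$, and the MLE is efficient
(Theorem~\ref{th:lan}).
\item When $\Lambda$ is small, the variational estimator is inconsistent, unless the connectivity
matrix has rank one (Theorem~\ref{th:var}).
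\end{itemize}
The exponent $3$ does not depend on the number of classes. Patterns of one or two edges see the
parameter only through a Hilbert space structure, which can be held fixed while the parameter moves.
Three edges are thus necessary. They are also sufficient, because the time lags between them supply as
many equations as needed.

The results have two main limits. The upper bounds exclude a null set of parameters, which contains
the models where all classes have the same degree. Remark~\ref{rk:bal} shows that these models are
harder. When $\Lambda\to\infty$, our bound for the MLE loses a factor $\Lambda^{o(1)}$, and we do not
seek the faster rate that is then possible for the connectivity.

The proofs borrow several ideas. We invert moments by the eigenvector method for hidden Markov models
of \citet{Chang}, \citet{HKZ} and \citet{AHK}. We bound information by revealing a subcritical
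percolation, in the spirit of \citet{PW}. We control the maximum of the likelihood by the method of
\citet{IH}. To identify the score we use an orthogonal expansion given the latent variables, a device
that appears in \citet{SW}. For the failure of variational inference in a different model, see
\citet{GJM}.

Section~\ref{sec:model} sets out the model and the assumptions. Section~\ref{sec:mle} states the lower
bound and the results on the counting estimator and the MLE. Section~\ref{sec:var} deals with the
variational estimator. The main results are proved in Section~\ref{sec:proofs} and the technical
lemmas in Appendix~\ref{app}.

\section{Model and notation}\label{sec:model}

\subsection{Dynamic stochastic block model}

Fix a number $Q\ge2$ of classes. The label $Z_i^t\in\{1,\dots,Q\}$ is the class of node $i\le n$ at
time $t\le T$. The trajectories $Z_i=(Z_i^t)_{t\le T}$ are independent stationary Markov chains with
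transition matrix
\[
\Gamma=(1-\eps)\Id+\eps P ,
\]
where $P$ is a stochastic matrix with stationary distribution $\alpha$. Given $Z=(Z_i)_{i\le n}$, the
edge indicators $X^t_{ij}=X^t_{ji}$, for $i<j$ and $t\le T$, are independent and
\[
X_{ij}^t\sim\mathcal B\big(\rho S_{Z_i^tZ_j^t}\big),
\]
where $S$ is symmetric. Only $X=(X_{ij}^t)$ is observed. The scales $\rho,\eps\in(0,1]$ are given, and
the parameter is $\theta=(P,S)$. For fixed $\delta\in(0,1/Q)$ and $\zeta\in(0,1/2)$, it ranges over
\[
\Theta=\{(P,S):\ P_{ql}\ge\delta,\ \ \zeta\le S_{ql}\le1-\zeta\ \text{ for all }q,l\}.
\]
This is a compact convex set of dimension $D=Q(3Q-1)/2$. The setting of \citet{LM} is $\rho=\eps=1$.
We write $\Theta^+$ for the larger set defined with $\delta/2$ and $\zeta/2$. Labels are defined only
up to a permutation $\sigma$ of the classes, so we measure errors by
$\dist(\theta,\theta')=\min_\sigma\|\theta_\sigma-\theta'\|_\infty$. The true parameter is $\theta^*$,
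and a star marks any quantity evaluated at $\theta^*$.

Let $\langle f,g\rangle=\sum_q\alpha_qf_qg_q$ and let $\one$ be the constant vector. Put
\[
u=S\alpha,\qquad \bar s=\langle\one,u\rangle,\qquad \bar u=u-\bar s\one,\qquad
\mu_j=\langle\bar u,P^j\bar u\rangle\quad(j\ge0).
\]
A node of class $q$ has expected degree $(n-1)\rho u_q$. We write $\mu=(\mu_0,\dots,\mu_{2Q-3})$ and
let $\mathsf H(\mu)=(\mu_{j+k})_{0\le j,k\le Q-2}$ be the associated Hankel matrix. Finally,
\[
N=nT\eps,\qquad\Lambda=n\rho/\eps,\qquad N_k=N\min(1,\Lambda)^k .
\]
Limits are taken along an arbitrary sequence of values of $(n,T,\rho,\eps)$. The positive constants
$c,C$ never depend on these four scales. They may depend on $Q,\delta,\zeta,\theta^*$ and on the order
of a moment.

\subsection{Assumptions}

\begin{enumerate}
\item\label{A1} We have $n\ge4$ and $T\eps\ge4Q$, and $\theta^*$ is interior to $\Theta$.
\item\label{A2} The coordinates of $u^*$ are distinct and $\mathsf H(\mu^*)$ is invertible.
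\item\label{A3} The product $n\Lambda$ is bounded away from zero.
\end{enumerate}

Assumption~\ref{A1} lets each node change class a few times. For $Q=2$, Assumption~\ref{A2} only says
that the two classes have different degrees. In general it fails on the zero set of a rational
function of $\theta$. This function is not identically zero: take $P$ symmetric with simple
eigenvalues, and $\bar u$ with distinct coordinates and a nonzero component on each nonconstant
eigenvector. Assumption~\ref{A2} therefore holds for Lebesgue almost every $\theta^*$.
Assumption~\ref{A3} is needed only for the MLE. It says that the whole network receives, on average,
at least a constant number of edges every $1/\eps$ steps.

\subsection{Space-time trees}

A \emph{slot} is a pair $e=(\{i,j\},t)$ with $i\ne j$. We write $X_e=X_{ij}^t$ and
$S_e=S_{Z_i^tZ_j^t}$. Let $\cT_k$ be the family of sets of $k$ slots whose pairs form a tree on $k+1$
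nodes. The times of the slots are arbitrary. For $H\in\cT_k$, let $\spn(H)$ be the difference between
its last and first times, and put
\[
X_H=\prod_{e\in H}X_e,\qquad m_H(\theta)=\EE_\theta\prod_{e\in H}S_e .
\]
Then $\EE_\theta X_H=\rho^km_H(\theta)$. Counting nodes and times gives, for $k\le3$ and any $c>0$,
\begin{equation}\label{eq:sumH}
\rho^k\sum_{H\in\cT_k}e^{-c\eps\spn(H)}\le CN\Lambda^k .
\end{equation}

\subsection{Likelihood}

The log-likelihood is $\ell(\theta)=\log\sum_z\PP_\theta(X,Z=z)$, and the MLE $\hat\theta$ is any
maximizer of $\ell$ over the whole set $\Theta$. We write $\cL(\theta)=e^{\ell(\theta)-\ell(\theta^*)}$.
The Kullback--Leibler divergence between the laws of $X$ under $\theta$ and $\theta'$ is denoted by
$\KL(\theta,\theta')$.

\section{Consistency of the maximum likelihood estimator}\label{sec:mle}

\subsection{Lower bound}

The first result holds at every interior parameter.

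\begin{theorem}\label{th:lower}
Let Assumption~\ref{A1} hold and let $\mathcal U\subset\Theta$ be a neighborhood of $\theta^*$. There
is $c>0$ such that, for all $(n,T,\rho,\eps)$ and every estimator $\bar\theta$,
\[
\sup_{\theta\in\mathcal U}\PP_\theta\Big(\dist(\bar\theta,\theta)\ge c\min(1,N_3^{-1/2})\Big)\ge\frac14 .
\]
If $N_3$ does not tend to infinity, then the parameters at which a given sequence of estimators is
consistent form a Lebesgue null set.
\end{theorem}

\subsection{A counting estimator}\label{sub:count}

Let $h=\max\{1,\lfloor1/(10\eps)\rfloor\}$, so that $1/20\le h\eps\le1$. We average the edges over
time windows of length $h$, before and after a time $t$:
\[
X^\pm_{ik}(t,0)=1,\qquad X^\pm_{ik}(t,j)=\frac1{\rho h}\sum_{a=(j-1)h}^{jh-1}X_{ik}^{t\pm a}\quad(j\ge1).
\]
Let $\Av$ denote the average over $Qh<t\le T-Qh$ and over all quadruples $(i,i',k,k')$ of distinct
nodes. For $0\le j,j'\le Q-1$, define
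\begin{align*}
\hat{\mathsf G}_{jj'}&=\Av\ X^-_{ik}(t,j)\,X^+_{ik'}(t,j'),\\
\hat{\mathsf K}_{jj'}&=\Av\ X^-_{ik}(t,j)\,\rho^{-1}X^t_{ii'}\,X^+_{ik'}(t,j'),\\
\hat{\mathsf L}_{jj'}&=\Av\ X^+_{ik}(t,j)\,\rho^{-1}X^t_{ii'}\,X^+_{i'k'}(t,j').
\end{align*}
The matrix $\hat{\mathsf G}'$ is defined like $\hat{\mathsf G}$, with $j'+1$ in place of each
$j'\ge1$. We collect all these entries in a vector $\hat\bc$, with mean $\bc(\theta)$. For $k=1,2,3$,
the subvector $\hat\bc_k$ contains the entries that involve $k$ edges.

To compute the means, put $M=\Gamma^h$, $W=h^{-1}\sum_{a=0}^{h-1}\Gamma^a$ and
$\mathsf A=\diag(\alpha)$. Let $R$ be the matrix with columns $\one,Wu,MWu,\dots,M^{Q-2}Wu$. Let $F$
be the same matrix with $M$ and $W$ replaced by their adjoints for $\langle\cdot,\cdot\rangle$. The
nodes are independent, and the past and future of a trajectory are independent given $Z_i^t$. Hence
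\begin{equation}\label{eq:means}
\mathsf G=F^\top\mathsf AR,\qquad \mathsf G'=F^\top\mathsf AMR,\qquad
\mathsf K=F^\top\mathsf A\diag(u)R,\qquad \mathsf L=R^\top\mathsf AS\mathsf AR .
\end{equation}
In particular $\mathsf G^{-1}\mathsf K=R^{-1}\diag(u)R$. So the rows of $R$ are the left eigenvectors
of $\mathsf G^{-1}\mathsf K$, scaled to have first coordinate $1$. We order them by increasing
eigenvalue. With $\mathsf G_{0\cdot}$ the first row of $\mathsf G$, we then recover
\begin{equation}\label{eq:invert}
\alpha^\top=\mathsf G_{0\cdot}R^{-1},\quad M=R\mathsf G^{-1}\mathsf G'R^{-1},\quad
P=\Id+\frac{M^{1/h}-\Id}{\eps},\quad S=(R^\top\mathsf A)^{-1}\mathsf L(\mathsf AR)^{-1},
\end{equation}
where $M^{1/h}$ is the principal root. The estimator $\check\theta$ applies these steps to $\hat\bc$
and projects the result on $\Theta$. If a step is undefined, it returns a fixed point of $\Theta$. It
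is computed in polynomial time.

\begin{theorem}\label{th:count}
Under Assumptions~\ref{A1} and~\ref{A2}, we have
$\EE_{\theta^*}\dist(\check\theta,\theta^*)^2\le C/N_3$. The constant is uniform on compact sets of
parameters that satisfy Assumption~\ref{A2}.
\end{theorem}

By Theorems~\ref{th:lower} and~\ref{th:count}, the minimax squared error over a small ball around
$\theta^*$ has exact order $\min(1,1/N_3)$. This holds uniformly in the four scales.

\begin{remark}
Suppose that $n$, $T$ and the degree $d=n\rho\le1$ are given. Then $N_3=nT\eps$ for $\eps\le d$, and
$N_3=nTd^3/\eps^2$ for $\eps\ge d$. The effective sample size is largest when each sojourn carries
about one edge.
\end{remark}

\subsection{Rate of convergence}

\begin{theorem}\label{th:mle}
Let Assumptions~\ref{A1}--\ref{A3} hold and let $N_3\to\infty$. Then, for every $\kappa>0$,
\[
\dist(\hat\theta,\theta^*)=O_{\PP_{\theta^*}}\big(N_3^{-1/2}\max(1,\Lambda)^\kappa\big).
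\]
In particular, the MLE has the optimal rate $N_3^{-1/2}$ when $\Lambda$ is bounded.
\end{theorem}

\begin{corollary}\label{cor:iff}
Suppose that $n\ge4$, $T\eps\ge4Q$ and $c/n\le\Lambda\le N^C$ for some $c,C>0$. If $N_3\to\infty$, the
MLE is consistent at almost every $\theta^*\in\Theta$. Otherwise every estimator, and in particular
the MLE, is inconsistent at almost every $\theta^*\in\Theta$.
\end{corollary}

The corollary follows at once from Theorems~\ref{th:lower} and~\ref{th:mle}. The condition
$\Lambda\le N^C$ is automatic when $\eps$ is at least a fixed negative power of $n$. In the setting
$\rho=\eps=1$, Theorem~\ref{th:mle} gives the rate $n^\kappa(nT)^{-1/2}$ for both the transition and
the connectivity matrices. It needs neither $\log T=o(n)$ nor an assumed preliminary rate.

\subsection{Asymptotic normality and efficiency}

When $\Lambda\to0$, different directions of the parameter are estimated at different rates. The
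following coordinates separate them.

\begin{lemma}\label{lem:chart}
Let $\theta$ be interior to $\Theta^+$, with $\mathsf H(\mu)$ invertible. Near $\theta$, the functions
$\xi^{(1)}=\bar s$ and $\xi^{(2)}=\mu$ can be completed to a smooth coordinate system
$\xi=(\xi^{(1)},\xi^{(2)},\xi^{(3)})$. All the $\mu_j$, $j\ge0$, and the characteristic polynomial of
$P$ are smooth functions of $\xi^{(2)}$ alone.
\end{lemma}

Fix such coordinates at $\theta^*$, and let $\partial_k$ be the gradient with respect to $\xi^{(k)}$.
Define the local parameter $x=(x^{(1)},x^{(2)},x^{(3)})$ by
\[
x^{(k)}=N_k^{1/2}\big(\xi^{(k)}-\xi^{(k)}(\theta^*)\big),
\]
and let $\theta_x$ be the corresponding parameter. For $k=1,2,3$, put
\begin{equation}\label{eq:info}
\Delta_k(\theta)=\frac1{N_k^{1/2}}\sum_{H\in\cT_k}\frac{\partial_km_H}{m_H}\big(X_H-\rho^km_H\big),
\qquad
\cI_k=\frac{\rho^k}{N_k}\sum_{H\in\cT_k}\frac{\partial_km_H^*\,(\partial_km_H^*)^\top}{m_H^*}.
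\end{equation}
Write $\Delta=(\Delta_1,\Delta_2,\Delta_3)$, and let $\cI$ be the block diagonal matrix with blocks
$\cI_1,\cI_2,\cI_3$.

\begin{theorem}\label{th:lan}
Let Assumptions~\ref{A1} and~\ref{A2} hold. Suppose that $\Lambda\to0$, $n\Lambda\to\infty$ and
$N_3\to\infty$. Then the eigenvalues of $\cI$ stay in a compact subset of $(0,\infty)$, and the
following holds under $\PP_{\theta^*}$.
\begin{enumerate}
\item[(a)] Uniformly for $x$ in compact sets,
\[
\ell(\theta_x)-\ell(\theta^*)=x^\top\Delta(\theta^*)-\tfrac12x^\top\cI x+o_\PP(1),
\]
and $\cI^{-1/2}\Delta(\theta^*)$ converges in law to $\mathcal N(0,\Id)$.
\item[(b)] After a relabeling of the classes, $\hat\theta=\theta_{\hat x}$ with
$\hat x=\cI^{-1}\Delta(\theta^*)+o_\PP(1)$. Hence $\cI^{1/2}\hat x$ converges in law to
$\mathcal N(0,\Id)$.
\end{enumerate}
\end{theorem}

Part (a) is local asymptotic normality, and (b) says that the MLE is efficient in the sense of H\'ajek
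and Le Cam \citep[Chapter~8]{vdV}. The mean connectivity is estimated at rate $(N\Lambda)^{-1/2}$.
The vector $\mu$, and with it the characteristic polynomial of $P$, is estimated at rate
$(N\Lambda^2)^{-1/2}$. The remaining $(Q-1)(3Q-2)/2$ coordinates have rate $(N\Lambda^3)^{-1/2}$.

\section{Variational estimators}\label{sec:var}

Following \citet{MM} and \citet{LM}, consider the distributions $\QQ=\bigotimes_i\QQ_i$ under which
the trajectories are independent Markov chains, not necessarily homogeneous. With $\mathcal H$ the
entropy, put
\[
\mathcal J(\QQ,\theta)=\EE_\QQ\log\PP_\theta(X,Z)+\mathcal H(\QQ).
\]
The variational estimator $\tilde\theta=(\tilde P,\tilde S)$ is the second component of any global
maximizer of $\mathcal J$, with $\theta$ ranging over $\Theta$.

\begin{theorem}\label{th:var}
Let Assumption~\ref{A1} hold. If $\Lambda\to0$ and $N\Lambda\to\infty$, then the distance from
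$\tilde S$ to the set of matrices of rank one tends to $0$ in $\PP_{\theta^*}$-probability. If $S^*$
has rank at least two, there is $\Lambda_1>0$ such that $\tilde\theta$ is inconsistent whenever
$\Lambda\le\Lambda_1$ and $N\Lambda\to\infty$.
\end{theorem}

In the range $\max(N^{-1/3},1/n)\ll\Lambda\le\Lambda_1$, the MLE is thus consistent at a generic
parameter and its variational approximation is not. The approximation loses a constant on each edge
unless $S$ has rank one, so its total loss is of order $N\Lambda$. The information on everything but
the mean connectivity is only of order $N\Lambda^2$.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:lower}}\label{sub:aug}

We first build an enlarged model, which is used in all the proofs. Let $\beta=\delta/4$. For
$\theta\in\Theta^+$, write $P=\beta\one\alpha^\top+(1-\beta)P_\circ$. The matrix $P_\circ$ is
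stochastic, has entries at least $\delta/4$, and leaves $\alpha$ invariant. For each node and each
step from $t$ to $t+1$, draw independently a \emph{mark}:
\begin{itemize}
\item a \emph{cut}, with probability $\beta\eps$, at which the label is redrawn from $\alpha$;
\item a \emph{jump}, with probability $(1-\beta)\eps$, at which the label moves according to $P_\circ$;
\item no mark otherwise, in which case the label does not change.
\end{itemize}
This produces the chain with transition matrix $\Gamma$. It also shows that
\begin{equation}\label{eq:mix}
|\Gamma^a(q,l)/\alpha_l-1|\le Ce^{-\beta\eps a}.
\end{equation}
Next write $X_e=Y_eB_e$. The $Y_e\sim\mathcal B(\rho)$ are independent of everything else, and the
\emph{bits} $B_e\sim\mathcal B(S_e)$ are independent given the labels. A slot is \emph{open} if
$Y_e=1$.

Let $\mathcal G$ be the $\sigma$-field generated by the marks and the $Y_e$. Its law does not depend
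on $\theta$. The cuts divide the time axis of each node into intervals, called \emph{blocks}. Consider
the multigraph whose vertices are the blocks and whose edges are the open slots. A \emph{component}
$\cC$ is a connected component of this multigraph with at least one slot. Given $\mathcal G$, the bits
of different components are independent.

Let $|\cC|$ be the number of slots of $\cC$. In each block of $\cC$, keep the interval between the
first and the last slot that touch it. Let $\|\cC\|$ be $|\cC|$ plus the number of jumps in these
intervals. Given $\mathcal G$, the labels on these intervals and the bits of $\cC$ are generated by at
most $3\|\cC\|$ successive draws. Each draw has probabilities that are smooth in $\theta$ and bounded
below. The score $s_\cC$ and the divergence $\KL_\cC$ of the conditional law of the bits of $\cC$
therefore satisfy
\begin{equation}\label{eq:comp}
|s_\cC|\le C\|\cC\|,\qquad \KL_\cC(\theta,\theta')\le C\|\cC\|\,\|\theta-\theta'\|_\infty^2 .
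\end{equation}
Since $X$ is a function of $\mathcal G$ and of the bits of the open slots, we also have
\begin{equation}\label{eq:dp}
\nabla\ell(\theta)=\EE_\theta\Big[\sum_\cC s_\cC\,\Big|\,X\Big],\qquad
\KL(\theta,\theta')\le\EE\sum_\cC\KL_\cC(\theta,\theta').
\end{equation}

The laws of small components are explicit. Each bit has mean $\bar s$. If two slots $e,f$ share
exactly one block and are separated by $j$ jumps in it, then
\begin{equation}\label{eq:cherry}
\EE_\theta[B_eB_f\mid\mathcal G]=\langle u,P_\circ^ju\rangle=\bar s^2+(1-\beta)^{-j}\mu_j .
\end{equation}
If they share two blocks, with $j$ and $j'$ jumps, then
\begin{equation}\label{eq:double}
\EE_\theta[B_eB_f\mid\mathcal G]=\big\langle S,(P_\circ^j\otimes P_\circ^{j'})S\big\rangle_{\alpha\otimes\alpha}.
\end{equation}
We call a component a \emph{tree} if its set of slots belongs to some $\cT_k$. Its \emph{level} is $1$
if this set is in $\cT_1$, $2$ if it is in $\cT_2$, and $3$ otherwise.

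\begin{lemma}\label{lem:perc}
There is $\Lambda_0\in(0,1]$ such that the following holds for $\Lambda\le\Lambda_0$, $k\le4$ and all
integers $r,p\ge1$.
\begin{enumerate}
\item[(a)] $\EE\sum_{\cC:\,|\cC|\ge k}\|\cC\|^r\le CN\Lambda^k$.
\item[(b)] $\EE\sum_{\cC\text{ not a tree}}\|\cC\|^r\le CN\Lambda^2/n$.
\item[(c)] If Assumption~\ref{A3} holds, $N_3\ge1$ and $k\le3$, then
$\big\|\sum_{\cC\text{ of level}\ge k}\|\cC\|^2\big\|_{L^p}\le CN_k$.
\end{enumerate}
\end{lemma}

\paragraph*{A curve that small components do not see.}
Let $e_1,\dots,e_Q$ be the canonical basis. Let $E_\alpha$ be the matrix whose columns are the
Gram--Schmidt orthonormalization of $(\one,e_2,\dots,e_Q)$ in $L^2(\alpha)$. For small $s$, put
\[
\alpha^s=\alpha+s(e_1-e_2),\qquad U_s=E_{\alpha^s}E_\alpha^{-1},\qquad
P^s=U_sPU_s^{-1},\qquad S^s=U_sSU_s^\top .
\]
The map $U_s$ is an isometry from $L^2(\alpha)$ to $L^2(\alpha^s)$ that fixes $\one$. Hence
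$U_s^\top\alpha^s=\alpha$. It follows that $P^s\one=\one$, that $\alpha^s$ is invariant for $P^s$,
and that $S^s\alpha^s=U_su$ and $P^s_\circ=U_sP_\circ U_s^{-1}$. If $\theta$ is interior to $\Theta$,
then $\theta^s=(P^s,S^s)$ belongs to $\Theta$ for small $s$. Since $U_s$ is an isometry, $\bar s$ and
the quantities \eqref{eq:cherry} and \eqref{eq:double} do not depend on $s$. So $\KL_\cC$ vanishes
along the curve whenever $|\cC|\le2$. For $\Lambda\le\Lambda_0$, we deduce from \eqref{eq:comp},
\eqref{eq:dp} and Lemma~\ref{lem:perc}(a) that
\begin{equation}\label{eq:KLcurve}
\KL(\theta^s,\theta^{s'})\le CN_3(s-s')^2 .
\end{equation}
For $\Lambda>\Lambda_0$ we take instead $\theta^s=(P^s,S)$, and we reveal the marks and all the labels.
Only the initial labels and the moves at marks depend on $s$. Their expected number is at most
$n+N\le CN_3$, so \eqref{eq:KLcurve} holds in this case too.

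\paragraph*{Conclusion.}
The stationary distribution is a Lipschitz function of $P$. In both cases we thus have
$\dist(\theta^s,\theta)\ge c|s|$ for small $s$. Take $\theta=\theta^*$ and
$s=c'\min(1,N_3^{-1/2})$ with $c'$ small. Then $\theta^s\in\mathcal U$, and by Pinsker's inequality
the two laws of $X$ are at total variation distance at most $1/2$. The first claim follows from the
two-point bound.

For the second claim, pass to a subsequence along which $N_3$ is bounded and the same one of the two
cases holds. By \eqref{eq:KLcurve}, the laws at two points of a short curve are mutually contiguous.
An estimator can then be consistent at both only if they agree up to relabeling. So each short curve
contains finitely many points of consistency. The curves are the orbits of a smooth local flow, along
which $\alpha_1$ increases at unit speed. Fubini's theorem concludes the proof. \qed

\begin{remark}\label{rk:bal}
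Assumption~\ref{A2} cannot simply be dropped from the upper bounds. Suppose that $u$ is constant and
$S$ is not, and replace $S$ by $(1-s)S+s\bar s\one\one^\top$. Removing leaves one at a time shows that
the bits of a tree are independent $\mathcal B(\bar s)$ variables for every $s$. For
$\Lambda\le\Lambda_0$, Lemma~\ref{lem:perc}(b) bounds the divergence by $CT\eps\Lambda^2s^2$. The
minimax error is then at least $c\min\{1,(T\eps\Lambda^2)^{-1/2}\}$, however large $n$ is.
\end{remark}

\subsection{Proof of Theorem~\ref{th:count}}

We need to control the fluctuations of tree counts and the stability of the inversion. A random
variable $b_H$ is \emph{local} if it depends only on the labels and marks of the nodes of $H$, between
the first and last times of $H$.

\begin{lemma}\label{lem:counts}
Let $T\eps\ge1$, $k\le3$, $p\ge2$ and $c>0$. The following holds uniformly in $\theta\in\Theta^+$.
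\begin{enumerate}
\item[(a)] If the $b_H$ are local and $\|b_H\|_{L^p}\le e^{-c\eps\spn(H)}$, then
$\|\rho^k\sum_{H\in\cT_k}(b_H-\EE b_H)\|_{L^p}\le C\Lambda^kN^{1/2}$.
\item[(b)] Let $V=\sum_{H\in\cT_k}w_HX_H$ with deterministic weights $|w_H|\le e^{-c\eps\spn(H)}$. If
$N_k\ge1$, then $\|V-\EE V\|_{L^p}\le CN\Lambda^kN_k^{-1/2}$.
\item[(c)] Let $\Lambda\le1$, and let $V_1,\dots,V_r$ be $r\ge2$ sums as in (b), over trees with
$k_1\ge\dots\ge k_r$ slots. Their joint cumulant given $Z$ is $O(N_{k_1})$. If $r=2$ and $k_1=k_2$,
the pairs of distinct trees contribute $O(\Lambda N_{k_1})$ to it.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:inv}
Under Assumption~\ref{A2}, the inversion of Section~\ref{sub:count} defines a $C$-Lipschitz map on the
ball of radius $c$ around $\bc^*$. If $\theta\in\Theta^+$ and $\bc(\theta)$ lies in this ball, the map
sends $\bc(\theta)$ to a relabeling of $\theta$. Moreover, for all $\theta\in\Theta^+$,
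\[
\dist(\theta,\theta^*)\le C|\bc(\theta)-\bc^*|,\qquad
|\mu(\theta)-\mu^*|\le C\big(|\bc_1(\theta)-\bc_1^*|+|\bc_2(\theta)-\bc_2^*|\big).
\]
The constants are uniform on compact sets of parameters that satisfy Assumption~\ref{A2}.
\end{lemma}

Assumption~\ref{A1} ensures that $\Av$ uses at least $T/2$ values of $t$. Once a set of slots is
given, $t$ is determined if the entry contains the factor $X^t_{ii'}$, and it takes at most $h$ values
otherwise. Since $n^{k+1}T\rho^kh^{k-1}$ has order $N\Lambda^k$, each entry of $\hat\bc_k$ has the form
\begin{equation}\label{eq:form}
(N\Lambda^k)^{-1}\sum_{H\in\cT_k}w_HX_H,\qquad |w_H|\le C,\qquad w_H=0\ \text{ if }\ \spn(H)>2Qh .
\end{equation}
If $N_3\ge1$, Lemma~\ref{lem:counts}(b) gives, for every $p\ge2$ and uniformly on $\Theta^+$,
\begin{equation}\label{eq:cmom}
\|\hat\bc_k-\bc_k(\theta)\|_{L^p(\PP_\theta)}\le CN_k^{-1/2}.
\end{equation}
By Lemma~\ref{lem:inv}, $\dist(\check\theta,\theta^*)\le C|\hat\bc-\bc^*|$ when $|\hat\bc-\bc^*|\le c$.
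This inequality also holds otherwise, because $\Theta$ is bounded. The theorem follows, the case
$N_3<1$ being trivial. \qed

\subsection{Proof of Theorem~\ref{th:mle}}

Fix $p>D$. Let $\mathsf B$ be a unit cube in some coordinate system $x$ on $\Theta^+$. Morrey's
inequality, applied to $\cL^{1/p}$, gives
$\sup_{\mathsf B}\cL\le C\int_{\mathsf B}\cL\,(1+|\nabla_x\ell|^p)\,dx$. Suppose that
\begin{equation}\label{eq:scorebound}
\|\nabla_x\ell\|_{L^{2p}(\PP_{\theta_x})}\le C\quad\text{on }\mathsf B .
\end{equation}
We have $\cL(\hat\theta)\ge1$. For any event $A$ that depends on $X$, a change of measure and the
Cauchy--Schwarz inequality then yield
\begin{equation}\label{eq:cube}
\PP_{\theta^*}(A,\ \hat\theta\in\mathsf B)\le\EE_{\theta^*}\Big[1_A\sup_{\mathsf B}\cL\Big]
\le C\int_{\mathsf B}\PP_{\theta_x}(A)^{1/2}dx .
\end{equation}
We apply this to the event and the separation
\[
A=\Big\{\max_kN_k^{1/2}|\hat\bc_k-\bc_k^*|\le K\Big\},\qquad
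\mathcal D(\theta)=\max_kN_k^{1/2}|\bc_k(\theta)-\bc_k^*| .
\]
By \eqref{eq:cmom}, $\PP_{\theta^*}(A^c)\le CK^{-2}$, and for every $r\ge1$,
\begin{equation}\label{eq:test}
\PP_\theta(A)^{1/2}\le C\mathcal D(\theta)^{-r}\quad\text{if }\mathcal D(\theta)\ge2K .
\end{equation}
Since $\bar s$ is an entry of $\bc_1$ and $N_1\ge N_2\ge N_3$, Lemma~\ref{lem:inv} gives
\begin{equation}\label{eq:sep}
\mathcal D(\theta)\ge c\max\big\{N_1^{1/2}|\bar s-\bar s^*|,\ N_2^{1/2}|\mu-\mu^*|,\
N_3^{1/2}\dist(\theta,\theta^*)\big\}.
\end{equation}
By passing to subsequences, we may treat the two ranges of $\Lambda$ separately.

\paragraph*{The case $\Lambda>\Lambda_0$.}
Reveal $\mathcal G$, the labels and the bits of the open slots. Given $\mathcal G$, the score of this
model is a martingale sum with bounded increments. There is one increment for each node, each mark and
each open slot. Their number has all its $L^p$ norms of order at most $N\Lambda$. By Azuma's and
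Jensen's inequalities, \eqref{eq:scorebound} holds for $x=(N\Lambda)^{1/2}\theta$. Cover the set
$\{\theta\in\Theta:\dist(\theta,\theta^*)\ge\varrho N^{-1/2}\}$ by unit cubes of the grid, where
$\varrho$ is a large multiple of $K$ or more. Summing \eqref{eq:cube} and using \eqref{eq:test} and
\eqref{eq:sep}, we get for $r>D$
\[
\PP_{\theta^*}\big(\dist(\hat\theta,\theta^*)\ge\varrho N^{-1/2}\big)\le CK^{-2}+C\Lambda^{D/2}\varrho^{D-r}.
\]
Choose $r$ with $\kappa(r-D)\ge D/2$, and let $\varrho$ be a large multiple of
$\max(1,\Lambda)^\kappa$. This proves the theorem in this case.

\paragraph*{The case $\Lambda\le\Lambda_0$: bounds on the score.}
Work in a chart given by Lemma~\ref{lem:chart}. By \eqref{eq:cherry}, the law of a component of level
$j$ depends only on $\xi^{(1)},\dots,\xi^{(j)}$. Only components of level at least $k$ therefore
contribute to $\partial_k\ell$ in \eqref{eq:dp}. Given $\mathcal G$, their scores are independent,
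centered and bounded as in \eqref{eq:comp}. Hoeffding's inequality and Lemma~\ref{lem:perc}(c) give
\begin{equation}\label{eq:scorek}
\|\partial_k\ell\|_{L^{2p}(\PP_\theta)}\le CN_k^{1/2}.
\end{equation}
In the same way, $\|\nabla_\theta\ell\|_{L^{2p}(\PP_\theta)}\le CN_1^{1/2}$ on the whole of $\Theta^+$.

\paragraph*{The case $\Lambda\le\Lambda_0$: localization.}
Choose $c_1>0$ so that $\mathsf H(\mu)$ is invertible on the compact set
$\Theta_0=\{\theta\in\Theta:|\mu-\mu^*|\le c_1\}$. Cover $\Theta\setminus\Theta_0$ by $O(N_1^{D/2})$
cubes of side $N_1^{-1/2}$. On these cubes $\mathcal D\ge cN_2^{1/2}$ by \eqref{eq:sep}. Also
$N_1\le N_1N_3=N_2^2$. For $r>2D$ we obtain
\[
\PP_{\theta^*}(A,\ \hat\theta\notin\Theta_0)\le CN_1^{D/2}N_2^{-r/2}\longrightarrow0 .
\]

Cover $\Theta_0$ by finitely many small boxes, each relatively compact in a chart of
Lemma~\ref{lem:chart}. We may require that each chart is either a small neighborhood of a relabeling
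of $\theta^*$, centered at that point, or stays at a positive distance from all such points. In each
chart put $x^{(k)}=N_k^{1/2}(\xi^{(k)}-\xi_0^{(k)})$. Here $\xi_0^{(1)}=\bar s^*$,
$\xi_0^{(2)}=\mu^*$, and $\xi_0^{(3)}$ is the value of $\xi^{(3)}$ at the center of the chart. Then
\eqref{eq:scorek} is \eqref{eq:scorebound}. As $N_3\to\infty$, the unit cubes that meet a box
eventually lie in its chart.

By \eqref{eq:sep}, we have $\mathcal D\ge c|x|$ in a chart of the first kind. In a chart of the second
kind, $\mathcal D\ge c\max(|x|,N_3^{1/2})$. Sum \eqref{eq:cube} over the cubes. On $A$, the
probability that $\hat\theta$ falls in a box of the second kind is $O(N_3^{(D-r)/2})$. The probability
that it falls in a box of the first kind with $|x|\ge\varrho$ is $O(\varrho^{D-r})$, for $\varrho$ a
large multiple of $K$ or more. Since $K$ is arbitrary, we have after relabeling
\begin{equation}\label{eq:tight}
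\hat\theta=\theta_{\hat x},\qquad\hat x=O_\PP(1).
\end{equation}
This implies the theorem. \qed

\subsection{Proof of Theorem~\ref{th:lan}}

All bounds below are uniform for $\theta$ in a neighborhood of $\theta^*$. Say that $H\in\cT_k$ is
\emph{linked} if, at each node of $H$, its slots lie in a single block. Define $\|H\|$ as for
components. Linking forbids cuts on at least $\spn(H)$ steps, so for each $r$
\begin{equation}\label{eq:linked}
\EE\big[1_{\{H\text{ linked}\}}\|H\|^r\big]\le Ce^{-c\eps\spn(H)} .
\end{equation}
Let $B_H=\prod_{e\in H}B_e$. If $H$ is not linked, its conditional mean given the marks is a product
over smaller trees. By \eqref{eq:cherry} and Lemma~\ref{lem:chart}, it then does not depend on
$\xi^{(k)}$. Let $s_H$ be the score, with respect to $\xi^{(k)}$, of the law of $(B_e)_{e\in H}$ given
the marks. We get
\begin{equation}\label{eq:dm}
\partial_km_H=\EE_\theta\big[1_{\{H\text{ linked}\}}\,s_HB_H\big].
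\end{equation}
On a linked tree, derivatives of order $r$ of the conditional mean of $B_H$ are $O(\|H\|^r)$. By
\eqref{eq:linked}, $\partial_km_H$ and its gradient are thus $O(e^{-c\eps\spn(H)})$. The first two
derivatives of $m_H$ are $O((1+\eps\spn(H))^2)$, and $m_H\ge(\zeta/2)^3$. Finally, $m_H$ does not
depend on $\xi^{(j)}$ for $j>k$.

\paragraph*{Bounds on the information.}
The upper bound on $\cI$ follows from \eqref{eq:sumH}. Let $v$ be a direction in the coordinate
$\xi^{(k)}$. It leaves $\bc_j$ unchanged for $j<k$, so the derivative of $\bc_k$ along $v$ has norm at
least $c|v|$. For $k=1$ this is because $\bar s$ is an entry of $\bc_1$, and for $k=2,3$ it follows
from Lemma~\ref{lem:inv}. By \eqref{eq:form} and the Cauchy--Schwarz inequality, the square of this
norm is at most $Cv^\top\cI_kv$. Hence $\cI_k\ge c\,\Id$.

\paragraph*{Approximation of the score.}
We claim that
\begin{equation}\label{eq:approx}
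\big\|N_k^{-1/2}\partial_k\ell(\theta)-\Delta_k(\theta)\big\|_{L^2(\PP_\theta)}\longrightarrow0 .
\end{equation}
Let $\Sigma=\sum_\cC s_\cC$ be the enlarged score with respect to $\xi^{(k)}$. With
$Y_H=\prod_{e\in H}Y_e$, put
\[
\Sigma'=\sum_{H\in\cT_k}Y_H1_{\{H\text{ linked}\}}\,s_H .
\]
An open linked tree lies in one component. So $\Sigma-\Sigma'$ is a sum over components of terms that
are independent and centered given $\mathcal G$, and bounded by $C\|\cC\|^{k+1}$. The term of a tree
with at most $k$ slots is zero. By Lemma~\ref{lem:perc}(a) and (b), and because $n\Lambda\to\infty$,
\[
\EE|\Sigma-\Sigma'|^2\le C\big(N\Lambda^{k+1}+N\Lambda^2/n\big)=o(N_k).
\]
It remains to compute $\EE_\theta[\Sigma'\mid X]$. For a function $g$ of $X$, let $\mathrm D_eg$ be the
difference between its values at $X_e=1$ and $X_e=0$, and let $\mathrm D_H=\prod_{e\in H}\mathrm D_e$.

\begin{lemma}\label{lem:cov}
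Let $\Lambda$ be small enough and $k\le3$. For $H\in\cT_k$, let $v_H$ be a function of
$(B_e)_{e\in H}$ and of local variables. Let $\bar v_H$ be the maximum of $|v_H|$ over the values of
the bits, and suppose that $\|\bar v_H\|_{L^2}\le Ce^{-c\eps\spn(H)}$. Then, for every function $g$ of
$X$ with $\EE g=0$ and $\EE g^2\le1$,
\[
\Big|\EE\Big[g\sum_HY_Hv_H\Big]-\rho^k\sum_H\EE[v_HB_H]\,\EE[\mathrm D_Hg]\Big|\le C(\Lambda N_k)^{1/2}.
\]
\end{lemma}

Apply the lemma, coordinate by coordinate, first to $v_H=1_{\{H\text{ linked}\}}s_H$ and then to
$v_H=B_H\,\partial_km_H/m_H$. By \eqref{eq:dm}, we have $\EE[v_HB_H]=\partial_km_H$ in both cases. The
first sum is $\Sigma'$, and the second is $N_k^{1/2}\Delta_k$ up to an additive constant. Therefore
\[
\big|\EE\big[g\,(\Sigma'-N_k^{1/2}\Delta_k)\big]\big|\le C(\Lambda N_k)^{1/2}.
\]
Both $\Sigma'$ and $\Delta_k$ are centered, and $\Delta_k$ is a function of $X$. Taking the supremum
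over $g$ and using \eqref{eq:dp} proves \eqref{eq:approx}.

\paragraph*{Limit law of $\Delta(\theta^*)$.}
We condition on $Z$. By Lemma~\ref{lem:counts}(a), the conditional mean of $\Delta_k$ is
$O(\Lambda^{k/2})$ in $L^2$. By Lemma~\ref{lem:counts}(c), the conditional cumulants of order $r\ge3$
are $O(N_3^{1-r/2})$, and the covariances between different levels are $O(\Lambda^{1/2})$. The same
lemma shows that the conditional covariance of $\Delta_k$ is
\[
\frac{\rho^k}{N_k}\sum_{H\in\cT_k}\frac{\partial_km_H^*(\partial_km_H^*)^\top}{(m_H^*)^2}\prod_{e\in H}S^*_e+O(\Lambda).
\]
By Lemma~\ref{lem:counts}(a) again, this is $\cI_k+o_\PP(1)$. The method of cumulants gives the
convergence of $\cI^{-1/2}\Delta(\theta^*)$ to $\mathcal N(0,\Id)$.

\paragraph*{Expansion of the likelihood.}
For bounded $x$, we first compare $\Delta(\theta_x)$ with $\Delta(\theta^*)$. The weights
$\partial_km_H/m_H$ change by $o(1)e^{-c\eps\spn(H)}$. By Lemma~\ref{lem:counts}(b), this has an
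effect $o(1)$ in $L^2(\PP_{\theta^*})$ on the sum centered at $\theta^*$. The remaining difference is
deterministic and equals
\[
-N_k^{-1/2}\rho^k\sum_{H\in\cT_k}\frac{\partial_km_H}{m_H}(\theta_x)\,\big(m_H(\theta_x)-m_H^*\big).
\]
Expand $m_H(\theta_x)$ and use \eqref{eq:sumH}. The coordinate $x^{(k)}$ contributes
$-\cI_kx^{(k)}+o(1)$. A coordinate $x^{(j)}$ contributes $O((N_k/N_j)^{1/2})=o(1)$ if $j<k$, and
nothing if $j>k$. Thus, uniformly for bounded $x$,
\begin{equation}\label{eq:shift}
\big\|\Delta(\theta_x)-\Delta(\theta^*)+\cI x\big\|_{L^2(\PP_{\theta^*})}\longrightarrow0 .
\end{equation}

Now fix $x$. For $s\in[0,1]$, put $y_s=\cL(\theta_{sx})^{1/2}$ and $a_s=x^\top\Delta(\theta_{sx})$,
and let $r_s=\frac{d}{ds}\ell(\theta_{sx})-a_s$. Then $2y_s'=a_sy_s+r_sy_s$ and $y_0=1$, so that
\[
y_1=\exp\Big(\frac12\int_0^1a_s\,ds\Big)+\frac12\int_0^1\exp\Big(\frac12\int_s^1a_{s'}\,ds'\Big)\,r_sy_s\,ds .
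\]
By \eqref{eq:approx}, $\EE_{\theta^*}(r_sy_s)^2=\EE_{\theta_{sx}}r_s^2\to0$ uniformly in $s$. By
\eqref{eq:shift}, $\int_0^1|a_s|\,ds=O_\PP(1)$ and
$\int_0^1a_s\,ds=x^\top\Delta(\theta^*)-\frac12x^\top\cI x+o_\PP(1)$. This proves the expansion in (a)
for fixed $x$.

By \eqref{eq:scorek} and Morrey's inequality, the H\"older norm of $x\mapsto\cL(\theta_x)^{1/p}$ on a
compact set is $O_\PP(1)$. The expansion is therefore uniform on compact sets. Finally,
$\hat x=O_\PP(1)$ by \eqref{eq:tight}. Comparing the likelihood at $\hat x$ and at
$\cI^{-1}\Delta(\theta^*)$ gives (b). \qed

\subsection{Proof of Theorem~\ref{th:var}}

Let $\mathsf e=\binom n2T\rho$, which has order $N\Lambda$, and note that $\rho\to0$. By
Lemma~\ref{lem:counts}(b), the number of edges is $\mathsf e(\bar s^*+o_\PP(1))$. Let $\PP^Z_\theta$
be the law of one trajectory. After removing the constant $\sum_eX_e\log\rho$, the criterion is
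\begin{equation}\label{eq:J}
\mathcal J(\QQ,\theta)=\sum_{e:X_e=1}\EE_\QQ\log S_e+\sum_{e:X_e=0}\EE_\QQ\log(1-\rho S_e)
-\sum_i\KL(\QQ_i\,\|\,\PP_\theta^Z).
\end{equation}
Taking $S$ constant, equal to $\bar s^*$, and $\QQ_i=\PP_\theta^Z$ shows that
\begin{equation}\label{eq:Jlow}
\max\mathcal J\ge\mathsf e\big(\bar s^*\log\bar s^*-\bar s^*+o_\PP(1)\big).
\end{equation}
From now on $(\QQ,\theta)$ is a maximizer, and $\tau_i^t$ is the marginal of $\QQ_i$ at time $t$. The
first two sums in \eqref{eq:J} are nonpositive, so $\sum_i\KL(\QQ_i\|\PP_\theta^Z)=O_\PP(\mathsf e)$.

Let $b=\lceil\Lambda^{-1/2}/\eps\rceil$, and let $t_1<\dots<t_r$ be times separated by at least $b$.
By \eqref{eq:mix}, the law of $(Z_i^{t_1},\dots,Z_i^{t_r})$ under $\theta$ is at most
$e^{r\eta}\alpha^{\otimes r}$, for a deterministic $\eta\to0$. Divergence decreases under
marginalization, and it is superadditive when the reference law is a product. Hence
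\begin{equation}\label{eq:super}
\KL(\QQ_i\,\|\,\PP_\theta^Z)\ge\sum_{j=1}^r\KL(\tau_i^{t_j}\|\alpha)-r\eta .
\end{equation}
Summing over the nodes and over the residue classes of $t$ modulo $b$ gives
\[
\sum_{i,t}\KL(\tau_i^t\|\alpha)\le O_\PP(b\,\mathsf e)+nT\eta=o_\PP(nT).
\]
By Pinsker's inequality, the $\tau_i^t$ are close to $\alpha$ on average. So the second sum in
\eqref{eq:J} equals $-\mathsf e(\bar s+o_\PP(1))$.

Call an edge \emph{isolated} if no other edge shares a node with it at a time distance less than $b$.
The expected number of other edges is $O(\mathsf e\,n\rho b)=o(\mathsf e)$, and their terms in
\eqref{eq:J} are nonpositive. For each node, apply \eqref{eq:super} to the times of its isolated
edges. Up to $2\eta$, an isolated edge whose ends have marginals $\tau,\tau'$ then contributes at most
\[
\sum_{q,l}\tau_q\tau'_l\log S_{ql}-\KL(\tau\|\alpha)-\KL(\tau'\|\alpha)
=\log\bar s-\KL(\tau\otimes\tau'\,\|\,\varpi_\theta),\qquad
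\varpi_\theta(q,l)=\frac{\alpha_q\alpha_lS_{ql}}{\bar s}.
\]
Put $\gamma(\theta)=\min_{\tau,\tau'}\KL(\tau\otimes\tau'\|\varpi_\theta)$. We have shown that
\[
\max\mathcal J\le\mathsf e\big(\bar s^*\log\bar s-\bar s-\bar s^*\gamma(\theta)+o_\PP(1)\big).
\]
Compare with \eqref{eq:Jlow} and use $\bar s^*\log(\bar s/\bar s^*)\le\bar s-\bar s^*$. This gives
$\gamma(\tilde\theta)=o_\PP(1)$. The function $\gamma$ is continuous on the compact set $\Theta$, and
it vanishes only when $S$ has rank one. The first claim follows.

Suppose that the second claim fails. For each $j$ we can then find scales with $\Lambda\le1/j$ and
$N\Lambda\ge j$, at which $\dist(\tilde\theta,\theta^*)\le1/j$ with probability at least $1/2$. This
sequence contradicts the first claim. \qed

\small
\normalsize

\appendix
\section{Proofs of technical lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:chart}}

The space $E_0=\{f:\langle\one,f\rangle=0\}$ has dimension $Q-1$ and is invariant under $P$. By the
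Cayley--Hamilton theorem, $(\mu_j)$ satisfies the linear recurrence given by the characteristic
polynomial of $P$ on $E_0$. Its first $Q-1$ equations form a linear system for the coefficients, with
matrix $\mathsf H(\mu)$ and a right-hand side made of entries of $\mu$. This proves the last sentence
of the lemma.

To obtain coordinates, it suffices to construct a smooth local right inverse of
$\theta\mapsto(\bar s,\mu)$ through the given point. We keep $\alpha$ fixed. The restriction of $P$ to
$E_0$ can then be perturbed freely. So can $u$, by adding to $S$ a matrix $v\one^\top+\one v^\top$. In
particular $\bar s$ is free.

Since $\mathsf H(\mu)$ is invertible, the vectors $k_j=P^j\bar u$, $0\le j\le Q-2$, form a basis of
$E_0$, and $\mu_0>0$. Given $\mu'$ close to $\mu$, put $k_0'=(\mu_0'/\mu_0)^{1/2}\bar u$. For $j\ge1$,
put $k_j'=k_j+x_j\bar u$, with $x_j$ chosen so that $\langle k_0',k_j'\rangle=\mu_j'$. Solve the above
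linear system for $\mu'$. Let $P'$ act on the basis $(k_j')$ as the companion matrix of the resulting
recurrence, and take $\bar u'=k_0'$. The sequence $\langle\bar u',P'^j\bar u'\rangle$ starts with
$\mu_0',\dots,\mu'_{Q-2}$ and obeys this recurrence. It therefore equals $\mu_j'$ for all $j\le2Q-3$.
The construction is smooth in $\mu'$ and returns $\theta$ at $\mu'=\mu$. \qed

\subsection{Proof of Lemma~\ref{lem:perc}}

The \emph{skeleton} of a component consists of its slots and of the intervals used to define
$\|\cC\|$. Fix a possible skeleton with $j$ slots and intervals of total length $\lambda$. Say that it
is \emph{present} if its slots are open and its intervals contain no cut. Let $J$ be the number of
jumps in these intervals, and let $z=1+\beta/2$. Then
\[
\EE\big[1_{\{\text{present}\}}z^J\big]=\rho^j\big(1-\eps+\eps(1-\beta)z\big)^\lambda
\le\rho^j(1-\beta\eps/2)^\lambda .
\]

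We now sum this bound over skeletons with $j$ slots. In each interval, order the ends of the slots by
time and link consecutive ones. This gives a connected graph on the $j$ slots. Choose a rooted
spanning tree. There are at most $C^j$ shapes for it, including for each link the end of the parent
that it uses and its direction in time. The root has at most $n^2T$ positions. A child is determined
by the time gap $a\ge0$ to its parent and by its other node, so it contributes a factor at most
\[
\rho\,n\sum_{a\ge0}(1-\beta\eps/2)^a=2\Lambda/\beta .
\]
Here we used that the gaps of distinct links are disjoint parts of the intervals. Once the slots are
chosen, there are at most $4^j$ choices for the intervals: each end is or is not linked to the next
end on the same node. The total is at most $N\Lambda(C\Lambda)^{j-1}$, with $C$ depending only on
$\beta$.

Since $(j+J)^r\le C_r2^jz^J$, summing over $j\ge k$ proves (a), with $\Lambda_0$ independent of $r$.
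If the component is not a tree, then $j\ge2$, and the other node of some child has already appeared.
This gains a factor $j^2/n$ and proves (b).

For (c), expand the $p$-th power of the sum and group equal components. Distinct components have
skeletons that use disjoint slots and disjoint steps. The indicators of presence and the numbers of
jumps of such skeletons are independent. So the term with $p'\le p$ distinct components is at most a
product of $p'$ of the sums just bounded. Each of these is at most $CN_k$. For $k=3$ this uses
$N\Lambda^2/n\le CN_3$, which is Assumption~\ref{A3}. As $N_k\ge1$, the $p$-th moment is at most
$CN_k^p$. \qed

\subsection{Proof of Lemma~\ref{lem:counts}}

\paragraph*{Part (a).}
Cut the time axis of each node into intervals of length $\lceil1/\eps\rceil$. This gives at most $2N$
cells. Reveal the labels and marks node by node, and within a node in the order of time. Consider the
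increment of the Doob martingale of $b_H$ at a cell of node $i$. It is zero if $i$ is not a node of
$H$, or if $H$ ends before the cell. If $H$ starts $a$ steps after the cell, its $L^p$ norm is at most
$Ce^{-\beta\eps a}\|b_H\|_{L^p}$, by \eqref{eq:mix}. In the remaining case its norm is at most
$2\|b_H\|_{L^p}$.

Sum over the $k$ other nodes and the $k$ times of $H$. The increment of $\rho^k\sum_Hb_H$ then has
$L^p$ norm at most $C\rho^k(n/\eps)^k=C\Lambda^k$. Burkholder's inequality gives (a).

\paragraph*{Parts (b) and (c).}
Given $Z$, the joint cumulant of $X_{H_1},\dots,X_{H_r}$ vanishes unless the sets $H_i$ are connected
through shared slots. It is always at most $C\rho^{|H_1\cup\dots\cup H_r|}$ in absolute value. Start
from $H_1$, and order the other sets so that each shares a slot with an earlier one. By
\eqref{eq:sumH}, $H_1$ contributes a factor $CN\Lambda^{k_1}$.

Root each later tree at a shared slot. Each of its new nodes is then reached by a new slot, a
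different one for each node. A new slot costs a factor $\rho$, at most $n$ choices of node, and a
weighted sum over times of order $1/\eps$. It thus contributes at most $C\Lambda$. This proves (c),
because two distinct trees of the same size involve at least one new slot.

In (b), each later tree has at most $k-1$ new slots. The conditional cumulant of order $r\ge2$ of
$V/(N\Lambda^k)$ is therefore at most
\[
C(N\Lambda^k)^{1-r}\max(1,\Lambda)^{(k-1)(r-1)}\le CN_k^{1-r}\le CN_k^{-r/2}.
\]
Writing moments in terms of cumulants bounds $V-\EE[V\mid Z]$ as required. For $\EE[V\mid Z]-\EE V$,
apply (a) to $b_H=w_H\prod_{e\in H}S_e$, and use $N\ge N_k$. \qed

\subsection{Proof of Lemma~\ref{lem:inv}}

We have $M=\psi(P)$ and $W=w(P)$, where
\[
\psi(x)=(1-\eps+\eps x)^h,\qquad w(x)=\frac1h\sum_{a=0}^{h-1}(1-\eps+\eps x)^a .
\]
Both polynomials are bounded by $e$ on the disc $|x|\le2$. If $h=1$, then $\eps>1/20$, $\psi$ is
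affine with slope $\eps$, and $w=1$. If $h\ge2$, then $h\eps\le1/10$. For $|x|\le1$ and $a\le h$ we
then have $|(1-\eps+\eps x)^a-1|\le e^{1/5}-1<1/4$. In both cases, on the unit disc, $|w|\ge3/4$ and
the divided differences of $\psi$ have modulus at least $3h\eps/4\ge3/80$.

The inverse of $\psi$ is $\phi(y)=1+(y^{1/h}-1)/\eps$. If $h=1$, it is affine with slope at most $20$.
If $h\ge2$, it is holomorphic and uniformly bounded on $|y-1|<1/2$, while the spectrum of $M$ lies in
$|y-1|\le1/4$. By Cauchy's formula, $\phi$ defines a Lipschitz matrix function near any bounded set of
matrices similar to $M$ or to its restriction to $E_0$. The constants do not depend on $\eps$.

Put $\nu_j=\langle\bar u,W^2M^j\bar u\rangle$. The entries of $\mathsf G$ with $j,j'\ge1$ are
$\bar s^2+\nu_{j+j'-2}$, and the others are $\bar s$ and $1$. Hence
$\det\mathsf G=\det\mathsf H(\nu)$. Let $\lambda_1,\dots,\lambda_{Q-1}$ be the eigenvalues of $P$ on
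$E_0$. When they are distinct, $\mu_j=\sum_ac_a\lambda_a^j$ and
$\nu_j=\sum_ac_aw(\lambda_a)^2\psi(\lambda_a)^j$ for some $c_a$. Vandermonde's formula gives
\[
\det\mathsf H(\nu)=\det\mathsf H(\mu)\ \prod_aw(\lambda_a)^2\
\prod_{a<b}\Big(\frac{\psi(\lambda_a)-\psi(\lambda_b)}{\lambda_a-\lambda_b}\Big)^2 .
\]
By continuity this holds for all $P$. So $|\det\mathsf G^*|\ge c$, and $\mathsf G^*$ and $R^*$ have
bounded inverses.

The matrix $(\mathsf G^*)^{-1}\mathsf K^*$ has the fixed distinct eigenvalues $u_q^*$ and a
well-conditioned basis of eigenvectors. Its eigenvalues and scaled left eigenvectors are thus real
Lipschitz functions in a neighborhood of fixed radius. The same is true of each step in
\eqref{eq:invert}. If $\bc(\theta)$ lies in that neighborhood, then $\mathsf G$ is invertible and
$\mathsf G^{-1}\mathsf K$ has simple eigenvalues. By \eqref{eq:means}, the inversion returns a
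relabeling of $\theta$. The bound on $\dist(\theta,\theta^*)$ follows in the neighborhood, and it is
trivial outside it.

Finally, $\nu_0,\dots,\nu_{2Q-3}$ are Lipschitz functions of $(\bc_1,\bc_2)$, read from $\mathsf G$
and $\mathsf G'$. When $\mathsf H(\nu)$ is invertible, the vectors $M^jW\bar u$, $0\le j\le Q-2$, form
a basis of $E_0$. In this basis $M$ has matrix
$\mathsf M=\mathsf H(\nu)^{-1}(\nu_{j+k+1})_{0\le j,k\le Q-2}$, and $P$ has matrix
$\mathsf P=\phi(\mathsf M)$. Therefore
\[
\mu_j=(\nu_0,\dots,\nu_{Q-2})\,w(\mathsf P)^{-2}\,\mathsf P^j\,(1,0,\dots,0)^\top .
\]
This is Lipschitz near $\nu^*$, which proves the bound on $\mu$. The constants depend on $\theta^*$
only through lower bounds on $|\det\mathsf H(\mu^*)|$ and on the gaps between the $u_q^*$. \qed

\subsection{Proof of Lemma~\ref{lem:cov}}

Let $\cZ$ denote all the labels and marks, and let $p_e=\rho S_e$. For a set $J$ of slots, put
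$\bar X_J=\prod_{e\in J}(X_e-p_e)$ and $G_J=\EE[\mathrm D_Jg\mid\cZ]$. Given $\cZ$, we have the
orthogonal expansion $g=\sum_JG_J\bar X_J$. Since $p_e(1-p_e)\ge c_0\rho$ for some $c_0>0$,
\begin{equation}\label{eq:bessel}
\sum_J(c_0\rho)^{|J|}\,\EE G_J^2\le1 .
\end{equation}
The pairs $(Y_e,B_e)$ are independent given $\cZ$, so
\[
\EE\Big[g\sum_HY_Hv_H\Big]=\sum_H\sum_{J\subset H}\EE\big[G_J\,\EE[Y_Hv_H\bar X_J\mid\cZ]\big],
\qquad\big|\EE[Y_Hv_H\bar X_J\mid\cZ]\big|\le\rho^k\bar v_H .
\]

\paragraph*{The terms $J=\emptyset$.}
The variable $G_\emptyset$ is centered, with variance at most $1$. By Lemma~\ref{lem:counts}(a), these
terms sum to $O(\Lambda^kN^{1/2})$, which is $O((\Lambda N_k)^{1/2})$.

\paragraph*{The terms $\emptyset\ne J\ne H$.}
The total coefficient of $G_J$ has $L^2$ norm at most
$\bar c_J=\rho^k\sum_{H\supset J}\|\bar v_H\|_{L^2}$. Each slot of $H\setminus J$ brings at most one
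node and one time, so $\bar c_J\le C\rho^{|J|}\Lambda$. Also $\sum_J\bar c_J\le CN_k$ by
\eqref{eq:sumH}. By \eqref{eq:bessel} and the Cauchy--Schwarz inequality, these terms sum to at most
$C(\sum_J\bar c_J^2\rho^{-|J|})^{1/2}\le C(\Lambda N_k)^{1/2}$.

\paragraph*{The terms $J=H$.}
Put $a_H=\EE[v_HB_H\mid\cZ]$, which is local. Then
$\EE[Y_Hv_H\bar X_H\mid\cZ]=\rho^ka_H+O(\rho^{k+1}\bar v_H)$. By \eqref{eq:bessel} and
\eqref{eq:sumH}, the error terms sum to $O(\rho N_k^{1/2})$, and $\rho\le\Lambda$. It remains to prove
that
\begin{equation}\label{eq:decouple}
\Big|\rho^k\sum_H\operatorname{Cov}(a_H,G_H)\Big|\le C(\Lambda N_k)^{1/2}.
\end{equation}

Let $\cZ'$ be an independent copy of $\cZ$. For each $H$ we build a configuration $\cZ^H$. On the
nodes outside $H$, it equals $\cZ$. On a node of $H$, it equals $\cZ'$ between the first and last
times of $H$. From there it follows $\cZ'$ in each direction of time until the labels of $\cZ$ and
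$\cZ'$ agree, and it follows $\cZ$ afterwards. By the strong Markov property, for the chain and for
its reversal, $\cZ^H$ has the same law as $\cZ$. At each step two different labels meet with
probability at least $c\eps$. So, given the two configurations between the first and last times of
$H$, the meeting times have tails at most $e^{-c\eps a}$.

Let $\mathcal R_H$ be the set of slots at which $\cZ^H$ and $\cZ$ give different probabilities $p_e^H$
and $p_e$. Its size is at most $4n$ times the sum of $\spn(H)+1$ and of the meeting times. We have
$a_H(\cZ^H)=a_H(\cZ')$, which is independent of $\cZ$. Therefore
\[
\operatorname{Cov}(a_H,G_H)=\EE\big[a_H(\cZ')\big(G_H(\cZ^H)-G_H(\cZ)\big)\big].
\]
As $G_H$ is affine in each $p_e$, Taylor's formula is exact:
\[
G_H(\cZ^H)-G_H(\cZ)=\sum_{\emptyset\ne J\subset\mathcal R_H\setminus H}G_{H\cup J}(\cZ)\prod_{e\in J}(p_e^H-p_e),
\qquad|p_e^H-p_e|\le\rho .
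\]
A given set of $j$ slots arises as $H\cup J$ at most $2^j$ times. Apply the Cauchy--Schwarz inequality
with weights $(c_0\rho/2)^{|H\cup J|}$, and use \eqref{eq:bessel}. The square of the left-hand side of
\eqref{eq:decouple} is then at most
\[
C\rho^k\sum_H\EE\Big[a_H(\cZ')^2\big((1+C\rho)^{|\mathcal R_H|}-1\big)\Big]
\le C\rho^k\sum_He^{-c\eps\spn(H)}\,\Lambda\big(1+\eps\spn(H)\big)e^{C\Lambda\eps\spn(H)} .
\]
Here we used $n\rho=\Lambda\eps$ and the tails of the meeting times. For small $\Lambda$, the last
expression is at most $C\Lambda N_k$ by \eqref{eq:sumH}. This proves \eqref{eq:decouple} and the
lemma. \qed

\end{document}
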